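# Completeness and uniqueness of the conserved currents of coframe gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Itin showed that each model in the three-parameter family of coframe gravity has a covariant conserved energy-momentum current. We determine which other conserved currents exist in vacuum. For all parameters outside four explicit planes, we classify the covariant polynomial currents of arbitrary differential order. Each is a combination of the six spin currents and the differential of a covariant superpotential. Exactly sixteen independent currents are of first order, and Itin's current is the only covector among them. We also classify the quadratic energy-momentum currents of every model with a spin-2 kinetic term. The current is unique up to normalization, except in the viable models other than general relativity (GR). These have exactly one more current, and the vanishing of the trace restores uniqueness.

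## 1. Introduction

An energy-momentum current of the gravitational field is expected to be

1. local, and covariant under diffeomorphisms;
2. covariant under the internal symmetries of the Lagrangian;
3. conserved by virtue of the field equation;
4. of first order in the derivatives of the field.

A metric alone does not provide such an object, but a coframe does. Following Møller's tetrad complex [3], Itin [1] constructed a traceless current $\mathcal T_a$ for the whole family of quadratic coframe Lagrangians, also known as new general relativity [4]. It has the four properties, with rigid Lorentz transformations as the internal symmetry.

Teleparallel currents and charges have since been studied in many forms [2, 5–8]. These works construct currents from known symmetries. They do not decide whether other currents exist, and the dependence on improvement terms is still stressed in [9]. Møller argued for the uniqueness of his superpotential within GR [3]. Classifications at all differential orders are known for the symmetries of the Einstein equations [10] and for the conservation laws of the Maxwell equations [11]. We know of none for coframe gravity.

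Section 2 recalls the models. In section 3 we find all covariant polynomial conservation laws, of any order, of the regular models (Theorem 1). The linearized theory has infinitely many bilinear currents, and the main task is to show that the interaction destroys all but four of them. The expansion in powers of the field is standard in characteristic cohomology [12]. The obstruction is an argument of Coleman–Mandula type [13], applied to three waves with complex momenta as in [14]. It needs neither positivity nor an S-matrix, which matters because the propagator generally has a double pole [15].

In section 4 we settle the uniqueness of the quadratic current for all models with a spin-2 kinetic term (Theorem 2). These include the viable models and the teleparallel equivalent of GR.

## 2. Coframe models

Let $\vartheta^a$ be a coframe with dual frame $e_a$. We take $\eta=\mathrm{diag}(-1,1,1,1)$, write $\vartheta^{ab}=\vartheta^a\wedge\vartheta^b$, and define the Hodge dual by $\alpha\wedge*\beta=\langle\alpha,\beta\rangle*1$. Put
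$$\mathcal C^a=d\vartheta^a=\tfrac12C^a{}_{bc}\vartheta^{bc},\qquad v_c=C^a{}_{ac},\qquad A_{abc}=C_{abc}+C_{bca}+C_{cab}.$$
From the parameters $\rho_i$ of [1] we form
$$\mu=\rho_1+\rho_3,\qquad 2\nu=\mu+2\rho_2,\qquad \kappa=\rho_1-2\rho_3 .$$
The Lagrangian is $L=\frac12\mathcal C_a\wedge*\mathcal F^a=\ell*1$, where $\mathcal F_a=\frac12F_{abc}\vartheta^{bc}$ and
$$F_{abc}=\mu C_{abc}+\rho_2A_{abc}-\rho_3(\eta_{ab}v_c-\eta_{ac}v_b).\tag{2.1}$$
Its variation is [1]
$$\delta L=\delta\vartheta^a\wedge\mathcal E_a+d(\delta\vartheta^a\wedge*\mathcal F_a),\qquad \mathcal E_a=d*\mathcal F_a-\mathcal T_a=E_{ab}*\vartheta^b,\tag{2.2}$$
$$\mathcal T_a=T_{ab}*\vartheta^b,\qquad T_{ab}=C_{cad}F^c{}_b{}^d-\eta_{ab}\ell .\tag{2.3}$$
The spin current is $\mathcal S_{ab}=\vartheta_a\wedge*\mathcal F_b-\vartheta_b\wedge*\mathcal F_a$. Diffeomorphism and Lorentz invariance give
$$d\mathcal T_a=-d\mathcal E_a=-(e_a\lrcorner\,\mathcal C^b)\wedge\mathcal E_b,\qquad d\mathcal S_{ab}=\vartheta_b\wedge\mathcal E_a-\vartheta_a\wedge\mathcal E_b.\tag{2.4}$$

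We assume throughout that $\mu\ne0$, so that the spin-2 kinetic term is present. A model is called *regular* if
$$\mu\,\nu\,\kappa\,\rho_1\neq0 .$$
This is the generic type of [16]. The *viable* models of [1] are those with $\rho_1=0$. The teleparallel equivalent of GR, denoted $\mathrm{GR}_\parallel$, has $\rho_1=\nu=0$, and its $E_{ab}$ is symmetric. (The second condition reads $2\rho_2+\rho_3=0$, as in equation (4.5) of [2]. The two coefficients are interchanged in [1].)

Let $\mathfrak A$ be the algebra of polynomials in the functions $e_{d_1}\cdots e_{d_r}C^a{}_{bc}$, $r\ge0$. Such a function is given *weight* $r+1$, its dimension in inverse length. A *covariant form* is a combination of exterior products of the $\vartheta^a$ with coefficients in $\mathfrak A$. Its weight is that of its coefficients. No Lorentz transformation law is imposed.

Let $\mathfrak I\subset\mathfrak A$ be the ideal generated by $E_{ab}$ and all its frame derivatives. Equality modulo $\mathfrak I$ is called *weak* and is written $\approx$. A *conserved current* is a covariant 3-form with $d\mathcal J\approx0$. In a regular model this is equivalent to $d\mathcal J=0$ on all local vacuum solutions (Appendix B).

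Since $d$ raises the weight by one, each weight can be treated separately. We allow complex coefficients. The real statements follow by taking real parts.

## 3. Conserved currents of the regular models

### 3.1. The linearized field equation

Put $\vartheta^a=dx^a+h^a{}_b\,dx^b$ and consider a wave $h_{ab}e^{k\cdot x}$ with $k\in\mathbb C^4\setminus0$. Write $h(x,y)=h_{ab}x^ay^b$, $p=h(\cdot,k)$, $q=h(k,\cdot)$ and $\langle h,h'\rangle=h_{ab}h'^{ab}$. The linear part of $C$ and its trace are
$$c_{abc}=k_bh_{ac}-k_ch_{ab},\qquad v=q-(\mathrm{tr}\,h)k .$$
The linear part of $E$ is $-Dh$, where $(Dh)_{ac}=k^bF_{abc}$. Explicitly,
$$Dh=k^2[\mu h+\rho_2(h-h^T)]-[\mu p+\rho_2(p-q)]\otimes k+k\otimes[\rho_2(p-q)-\rho_3v]+\rho_3(k\cdot v)\eta .\tag{3.1}$$
The matrix $D$ is symmetric and annihilates the gauge waves $x\otimes k$. We write $\equiv$ for equality modulo gauge waves.

For $k^2\ne0$ the tensors with $p=0$ split into four eigenspaces of $D/k^2$.

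| Eigenspace | Eigenvalue |
|---|---|
| transverse, symmetric, traceless | $\mu$ |
| transverse, antisymmetric | $2\nu$ |
| multiples of $\eta-k\otimes k/k^2$ | $\kappa$ |
| $k\otimes y$ with $k\cdot y=0$ | $\rho_1$ |

In a regular model $D$ is therefore invertible modulo gauge off the light cone. For a source with $j(\cdot,k)=0$, the solution of $Dh=j$ is $h\equiv\Gamma j$, where (cf. [15])
$$\Gamma j=\frac1{k^2}\Big[\frac{j+j^T}{2\mu}+\frac{j-j^T}{4\nu}+\Big(\frac1\kappa-\frac1\mu\Big)\frac{\mathrm{tr}\,j}3\,\eta\Big]+\Big(\frac1{\rho_1}-\frac1{2\mu}-\frac1{4\nu}\Big)\frac{k\otimes j(k,\cdot)}{(k^2)^2}.\tag{3.2}$$

For $k^2=0$ let $\mathcal K=\ker D$. Every $h\in\mathcal K$ has $h(k,k)=0$. If $\rho_3\ne0$, this follows by restricting (3.1) to $k^\perp\times k^\perp$. Otherwise it follows by contracting the first index with $k$. The remaining conditions are
$$\mu p+\rho_2(p-q)\in\mathbb Ck,\qquad \rho_2(p-q)-\rho_3q\in\mathbb Ck,\qquad \mu p+\rho_3v=0 .\tag{3.3}$$
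The sum of the first two gives
$$2\nu(p-q)+\rho_1q\in\mathbb Ck .\tag{3.4}$$
Let $\mathcal Y\subset\mathcal K$ consist of the waves $h\equiv k\otimes y$ with $k\cdot y=0$. The coefficient of the double pole in (3.2) lies in $\mathcal Y$.

For the rest of section 3 the model is regular.

### 3.2. Reduction to the linear theory

The linear expressions in $h$ and its derivatives form the module $R^{16}$ over $R=\mathbb C[k_0,\dots,k_3]$. Let $M_0$ be the submodule generated by the $c_{abc}$. Let $M_E\subset M_0$ be generated by the $(Dh)_{ab}$, and put $M=M_0/M_E$.

There are free resolutions with linear maps
$$0\to R^4\to R^{16}\to R^{24}\to M_0\to0,\qquad 0\to R^4\to R^{16}\to M_E\to0 .\tag{3.5}$$
The first consists of four copies of the truncated Koszul complex. Its relations are the linear Bianchi identities. For the second, a polynomial relation $\langle g,Dh\rangle=0$ means $Dg=0$. By regularity $c(g)=0$, so $g=x\otimes k$ with polynomial $x$.

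The mapping cone of (3.5) is the linear resolution
$$0\to R^8\to R^{32}\to R^{24}\to M\to0 .\tag{3.6}$$
Away from $k=0$, both $M_0$ and $M_E$ are locally free, so $M$ has projective dimension at most 1 there. Off the light cone $M$ vanishes.

Filter $\mathfrak A$ by the ideals $\mathfrak A_n$ spanned by products of at least $n$ factors. We call $n$ the *degree*, and denote symmetric algebras by $S$.

**Lemma 1.** *The algebra $\mathfrak A$ is a free polynomial algebra, and $\mathfrak I$ is generated by a subset of a set of free generators. The graded algebras associated with $\mathfrak A$ and $\mathfrak A/\mathfrak I$ are $S(M_0)$ and $S(M)$.*

*Proof.* The identities $[e_b,e_c]=-C^a{}_{bc}e_a$ and $d\mathcal C^a=0$ give a surjection of $S(M_0)$ onto the graded algebra of $\mathfrak A$. Taking the term of order $n$ in $h$ of an element of $\mathfrak A_n$ inverts it. Hence weight-homogeneous lifts of a basis of $M_0$ generate $\mathfrak A$ freely.

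On $\mathfrak I/\mathfrak A_1\mathfrak I$ the $e_a$ commute, and (2.4) gives $e^bE_{ab}=0$. By (3.5) this space is a quotient of $M_E$, and taking linear terms shows that it equals $M_E$. By induction on the weight, lifts to $\mathfrak I$ of a basis of $M_E$ generate $\mathfrak I$. Extend this basis to one of $M_0$. ∎

On leading terms $d$ acts as $d_0=dx^a\wedge\partial_a$. If the leading term of a weakly closed form is $d_0$-exact, we can raise the degree of the form by subtracting an exact covariant form. The degree cannot exceed the weight, so this process terminates.

### 3.3. Closed forms of the linear theory

Let $H^p(X)$ denote the $d_0$-cohomology of $p$-forms with coefficients in $X$. Note that $H^p(S^nM)$ is a direct summand of $H^p(M^{\otimes n})$.

**Lemma 2.**

*(a) $H^0(M)=H^1(M)=0$. The spaces $H^2(M)$, $H^3(M)$ and $H^3(M_0)$ lie in weight 1. The forms $\mathcal C^a$, $*\mathcal F^a$ give a basis of $H^2(M)$, and the forms $\vartheta^a\wedge\mathcal C^b$ give a basis of $H^3(M_0)$.*

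*(b) $H^p(M^{\otimes n})=0$ for $n=2$, $p\le2$, and for $n\ge3$, $p\le3$.*

*(c) $H^3(M\otimes M_0)=H^3(M_0\otimes M_0)=0$.*

*Proof.* (a) We have $H^p(X)=\mathrm{Tor}^R_{4-p}(\mathbb C,X)$, so the dimensions and weights can be read from (3.5) and (3.6). There are no exact forms in weight 1, and the listed forms are independent. In particular, $\mathcal C^a$ and $*\mathcal F^a$ span irreducible $O(1,3)$-modules of opposite parity.

(b) The product $X=M^{\otimes n}$ is a module over the polynomials in $n$ momenta, and $d_0$ is the Koszul differential of their sum. We use two standard facts [17, 1.2.10, 1.3.3, 1.6.17]. First, $H^p(X)=0$ if $p<\mathrm{depth}\,X_{\mathfrak p}$ for every prime $\mathfrak p$ in the support of $X$ at which the total momentum vanishes. Second, this depth equals the height of $\mathfrak p$ minus the projective dimension of $X_{\mathfrak p}$.

Suppose that at $\mathfrak p$ exactly $z$ momenta vanish. The other $e=n-z$ are null. The projective dimension is at most $2z+e$. The height is at least $4n-\delta_e$, where $\delta_e$ is the dimension of the set of $e$ nonzero null vectors with sum zero. Thus
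$$\mathrm{depth}\,X_{\mathfrak p}\ge2z+3e-\delta_e .$$
The case $e=1$ is impossible, while $\delta_0=0$ and $\delta_2=3$. For $e\ge3$ we have $\delta_e\le3e-4$. Indeed, the sum map is a submersion unless all the vectors are parallel, and the parallel configurations have dimension $e+1\le 3e-4$. The depth is therefore at least $\min(2n-1,4)$.

(c) At the origin the height is 8 and the projective dimension is 4. At the other relevant primes, $M\otimes M_0$ has projective dimension at most 1 and the height is at least 5. The module $M_0\otimes M_0$ is free there, and the height is at least 4. ∎

In weights above 1, only the bilinear classes in $H^3(S^2M)$ remain to be examined.

### 3.4. The symmetry of a bilinear current

Let $\mathcal J$ be a conserved current of weight $m+1\ge2$ with coefficients in $\mathfrak A_2$. By Lemma 1 the coefficient of $d\mathcal J$ lies in $\mathfrak A_1\mathfrak I$. Integrate by parts, changing $\mathcal J$ only by terms in $\mathfrak A_1\mathfrak I$. This gives an identity
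$$d\mathcal J=\Lambda^a\wedge\mathcal E_a ,\tag{3.7}$$
with covariant 1-forms $\Lambda^a$ of weight $m$.

Expand the coordinate components of $\Lambda$ in $h$. The linear term is $Ph$, where $P(k)$ is a homogeneous polynomial matrix of degree $m$ that annihilates gauge waves. Let $\Lambda_2$ be the polarized quadratic term. By (2.4), the current $-\xi^a\mathcal T_a$ has $Ph\equiv(\xi\cdot k)h$.

The cubic part of the Lagrangian density is $-h^{ab}T_{ab}(c)$. On three waves it defines the symmetric vertex
$$W(h_1,h_2,h_3)=\sum_{\rm cyclic}\langle h_1,T(c_2,c_3)\rangle,\qquad T(c,c')=T(c+c')-T(c)-T(c').\tag{3.8}$$

Insert a sum of waves with total momentum zero into (3.7), and take the part linear in each amplitude. The left side vanishes. Two waves give
$$\langle P(k)h_1,Dh_2\rangle+\langle Dh_1,P(-k)h_2\rangle=0 .\tag{3.9}$$
In particular $P\mathcal K\subset\mathcal K$. Three waves with $Dh_1=Dh_2=0$ give
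$$W(Ph_1,h_2,h_3)+W(h_1,Ph_2,h_3)+W(h_1,h_2,Ph_3)=-\langle\Lambda_2(h_1,h_2),Dh_3\rangle .\tag{3.10}$$

We also use diffeomorphism invariance at cubic order. If $h_1\equiv0$ and $Dh_2=0$, then $W(h_1,h_2,h_3)$ is, up to sign, the pairing of a Lie derivative of $h_2$ with $Dh_3$. So $W$ is gauge invariant in one argument whenever the other two are solutions.

### 3.5. The cubic vertex

Let $N\subset\mathbb C^4$ be a totally null plane, and let $N'$ be a totally null complement. Choose an isomorphism $x\mapsto\hat x$ from $N$ to $N'$ such that $[x,y]=x\cdot\hat y$ is antisymmetric. Any other choice has the form $\alpha\hat x+\beta x$.

For $k\in N$ put $u=\hat k$. The second totally null plane through $k$ is $\tilde N=\mathrm{span}(k,u)$. By (3.3), the following waves lie in $\mathcal K$:
$$G=u\otimes u,\qquad V=k\otimes u,\qquad B=x\otimes y,\qquad \chi=u\otimes w-w\otimes u .$$
Here $x,y,w\in N$ and $[k,w]=1$.

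Take $k_1,k_2,k_3\in N$ with sum zero, and put $s=[k_1,k_2]=[k_2,k_3]=[k_3,k_1]$. The $i$th argument of $W$ has momentum $k_i$. Appendix A shows that, for every $h\in\mathcal K$,
$$W(G,G,h)=-2\mu s^2\,h(u_3,u_3),\tag{3.11}$$
$$W(G,V,h)=s^2Z_h(k_2),\tag{3.12}$$
$$W(G,B,h)=2[k_2,y]\big\{\mu[x,k_2]\,h(k_1,k_1)+\rho_1[x,k_1]\,h(k_3,k_1)\big\}.\tag{3.13}$$
For a wave $h$ of momentum $k$, the linear form $Z_h$ on $N$ is defined by
$$Z_h(x)=\rho_1\,v\cdot\hat x+2\nu\,\big(h(x,u)-h(u,x)\big).$$
By (3.4), it depends on the choice of $x\mapsto\hat x$ only through a factor. We have $Z_V=0$ and $Z_\chi(x)=4\nu[k,x]$.

The complex Lorentz transformation that multiplies $N$ by $\lambda$ and $N'$ by $\lambda^{-1}$ preserves $W$. Since $W$ is quadratic in the momenta, it vanishes unless the three amplitudes together contain four factors from $N'$ and two from $N$. Thus
$$W(B,g,h)=0\qquad\text{for } g\in\{V,\chi,B\}\text{ and every }h.\tag{3.14}$$
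Together with $Z_V=0$ this gives $W(G,\mathcal Y,\mathcal Y)=0$.

For $h\in\mathcal K$ define $r(h)$ by $h(k,x)=r(h)[k,x]$ for $x\in N$. If $r(h)=0$, then (3.4) gives $h(x,k)=0$ as well, so $h=\pi(h)G$ on $N\times N$ for some number $\pi(h)$. Two cases of (3.13) are
$$W(G,B,h)=\begin{cases}-2\rho_1s^2[k_2,y]\,r(h)&\text{if }x=k_2,\\ -2\mu s^2\,\pi(h)\,B(u_2,u_2)&\text{if }r(h)=0.\end{cases}\tag{3.15}$$

**Lemma 3.** *Let $h\in\mathcal K$.*

*(a) If $h(x,x)=0$ for all $x\in N$, then $h=0$ on $N\times N$.*

*(b) Suppose that $Z_h=0$ for both planes through $k$. Suppose also that $h(u,u)=h(w,w)=0$ for some $u\in\tilde N$ and $w\in N$, neither parallel to $k$. Then $h\in\mathcal Y$.*

*Proof.* (a) On $N$ we have $q=-p$, so (3.3) gives $2\nu p=0$ there. Hence $r(h)=0$, and then $\pi(h)=0$.

(b) Rescale and complete $k,u,w$ to a null basis whose only nonzero products are $k\cdot n=-u\cdot w=1$. On $N$ take $\hat k=u$, $\hat w=n$. On $\tilde N$ take $\hat k=w$, $\hat u=n$.

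By (3.4), the two values of $Z_h(k)$ are $2\rho_1q\cdot u$ and $2\rho_1q\cdot w$. So $p,q\in\mathbb Ck$. The other two components of the forms $Z_h$ are
$$\rho_1v\cdot n\pm2\nu\big(h(w,u)-h(u,w)\big).$$
Thus $v=0$ and $h(w,u)=h(u,w)$, and (3.3) gives $p=0$. Finally, $v\cdot n=h(u,w)+h(w,u)-p\cdot n$. Hence $h$ vanishes on $k^\perp\times k^\perp$. Together with $p=0$ this means $h\in\mathcal Y$. ∎

### 3.6. Obstruction by the interaction

**Proposition.** *After a suitable $\xi^a\mathcal T_a$ is added to $\mathcal J$, the class of its bilinear part in $H^3(S^2M)$ vanishes.*

*Proof.* By "the triple $(h_1,h_2,h_3)$" we mean identity (3.10) for these waves. Its right side vanishes when $h_3\in\mathcal K$. We also use an elementary fact. If $f$ is a homogeneous polynomial of positive degree and $f(k)+f(k')$ depends only on $k+k'$, then $f$ is additive. So $f$ is linear, and it vanishes if its degree exceeds 1.

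*Step 1: subtraction of a translation.* Take the triple $(G,B,G)$ with $x=k_2$. By (3.11) and (3.15), $r(PG)(k_1)+r(PG)(k_3)$ depends only on $k_2$. The polynomial $r(PG)$ has degree $m+2$, so it vanishes. Write $\pi(k)=\pi(PG)$. For general $B$ the same triple now reads
$$(PB)(u_2,u_2)=-\big(\pi(k_1)+\pi(k_3)\big)B(u_2,u_2).$$
Therefore $\pi$ is linear on $N$, and
$$(PB)(u,u)=\pi(k)B(u,u),\qquad (PG)(w,w)=\pi(k)G(w,w).\tag{3.16}$$

The wave $G$ is a wave of type $B$ for the plane $\tilde N$. So (3.16) shows that the two planes through $k$, with any choices of complements, give the same number $\pi(k)$. Thus $\pi$ is a function on the cone that is linear on every totally null plane. It is bilinear in the two spinors of $k$, and hence $\pi(k)=\xi\cdot k$.

Add $\xi^a\mathcal T_a$ to $\mathcal J$, noting that $\xi=0$ unless $m=1$. From now on $\pi=0$.

*Step 2: the waves $PG$, $PV$, $PB$ lie in $\mathcal Y$.* The triple $(G,G,G)$ shows that $(PG)(u,u)$ is additive. It has degree $m+4$, so it vanishes.

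Let $\zeta_k=Z_{PG}$, which has degree $m+3$ in $k$. By the triple $(G,G,V)$, the value $(\zeta_{k_1}+\zeta_{k_2})(k_1+k_2)$ depends only on $k_1+k_2$. It therefore equals $\zeta_{k_1+k_2}(k_1+k_2)$. Setting $k_1=k_2$ gives $\zeta_k(k)=0$. The part linear in $k_2$ then gives $\zeta=0$.

Next, $V$ is of type $B$ for $\tilde N$. By (3.16) and Lemma 3(a), $PV$ vanishes on $N\times N$. In the triple $(G,V,B)$ the first term vanishes by (3.14), and the second by (3.13). Hence $Z_{PB}=0$.

Applying these results to both planes through $k$, we see that $PG$ satisfies the hypotheses of Lemma 3(b). As $N'$ varies, the waves $G$ span $\tilde N\otimes\tilde N$ modulo gauge. So $P$ maps $\tilde N\otimes\tilde N$ into $\mathcal Y$. The same holds for $N\otimes N$.

*Step 3: these waves are pure gauge.* For $g=G,B$ write $Pg\equiv b_g(k)V+k\otimes w'$ with $w'\in N$. The coefficient $b_g$ is continuous for $k\ne0$. By (3.11), (3.12) and (3.14), the triple $(G,G,\chi)$ gives
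$$4\nu s\,\big(b_G(k_1)-b_G(k_2)\big)=2\mu\,(P\chi)(u_3,u_3).$$
Keep $k_3$ fixed and let $k_1,k_2\to-k_3/2$. Then $s\to0$, so the right side is zero. Hence $b_G$ is constant. It is homogeneous of degree $m$, so it vanishes.

The triple $(G,B,\chi)$ gives
$$W(G,B,P\chi)=4\nu s^3b_B(k_2).$$
Divide by $s^2$ and take the same limit. The two cases of (3.15) give in turn $r(P\chi)=0$ and $\pi(P\chi)=0$. So the left side vanishes identically, and $b_B=0$.

Exchanging the two planes removes the terms $k\otimes w'$ as well. Thus $PG\equiv PV\equiv PB\equiv0$. The triples $(G,G,\chi)$ and $(G,V,\chi)$, for both planes, now give $P\chi\in\mathcal Y$ by Lemma 3(b).

*Step 4: the map $\Pi=P\Gamma$ has no pole.* We regard $\Pi$ as a map from sources with $j(\cdot,k)=0$ to waves modulo gauge. Suppose that it has a pole of order $\sigma$ along the cone. By (3.2), $\sigma$ is 1 or 2. Let $\Pi_0\neq0$ be the restriction of $(k^2)^\sigma\Pi$ to the cone. By (3.9), $D\Pi$ is regular and
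$$\langle\Pi(k)j,j'\rangle=-\langle j,\Pi(-k)j'\rangle .\tag{3.17}$$
In particular $\Pi_0j\in\mathcal K$.

Deform a configuration with $s\neq0$ to
$$k_2(t)=k_2+tu_2,\qquad k_3(t)=k_3-tu_2 .$$
Then $k_2(t)$ is null and $k_3(t)^2=2st$. The waves $u_2\otimes u_2$ and $k_2(t)\otimes u_2$ are still solutions that $P$ maps to gauge waves. Put $h_3=\Gamma j(t)$ in (3.10), with a source $j(t)$ regular at $t=0$. The right side and the two gauge terms stay bounded. The leading pole therefore gives
$$W(G,G,\Pi_0j)=W(G,V,\Pi_0j)=0 .$$
By Lemma 3(b), $\Pi_0j\in\mathcal Y$.

The wave $\chi$ is a multiple of $*(k\wedge\hat w)$. With $\hat w$ fixed, this formula extends it to all nearby $k$, and $D\chi=2\nu k^2\chi$. Taking $h_2=\chi$ in (3.10) shows that
$$W(G,P\chi,\Gamma j)+W(G,\chi,\Pi j)\tag{3.18}$$
is bounded as $t\to0$. We claim that the first term is $O(t^{1-\sigma})$.

If $\sigma=2$, this follows from (3.2), because $P\chi\in\mathcal Y$ and $W(G,\mathcal Y,\mathcal Y)=0$.

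If $\sigma=1$, then $P\chi\equiv2\nu k^2\Pi\chi$, which equals $2\nu\Pi_0\chi$ on the cone. The transverse tensor $\chi$ is orthogonal to $\mathcal Y$, and hence to the image of $\Pi_0$. By (3.17), $\Pi_0\chi\equiv0$. So $P\chi$ is a gauge wave at every $k_2(t)$, and the first term is bounded.

In both cases (3.18) gives $W(G,\chi,\Pi_0j)=0$. Since $Z_\chi\ne0$, equations (3.12) and (3.14) show that $\Pi_0j$ has no component $k\otimes u$. The other plane removes the component $k\otimes w$. Thus $\Pi_0=0$, a contradiction.

*Step 5: exactness.* We have $c(Ph)=c(\Pi Dh)$, with $\Pi$ regular for $k\neq0$. So each component of $c(Ph)$ is annihilated in $M$ by a power of each $k_a$. Since $H^0(M)=0$, it vanishes in $M$. Since $H^1(M)=0$, we get $(Ph)^a=d_0X^a$ with $X^a\in M$.

Polarize the bilinear part of $\mathcal J$, and call $\mathcal J_2$ the resulting form with coefficients in $M\otimes M_0$. By (3.7),
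$$d_0\mathcal J_2=(Ph_1)^a\wedge\mathcal E_a^{\rm lin}(h_2)=d_0\big(X^a(h_1)\,\mathcal E_a^{\rm lin}(h_2)\big).$$
By Lemma 2(c), $\mathcal J_2-X^a\mathcal E^{\rm lin}_a$ is exact. Projecting to $M\otimes M$ and symmetrizing proves the claim. ∎

### 3.7. The classification

**Theorem 1.** *In a regular model, every conserved current, of any differential order, has the form*
$$\mathcal J\approx\omega^{ab}\mathcal S_{ab}+d\mathcal Q ,$$
*where $\mathcal Q$ is a covariant 2-form. The antisymmetric constants $\omega^{ab}$ are unique. Every weakly closed covariant 1-form or 2-form is weakly the differential of a covariant form.*

*Proof.* Let $\mathcal J$ have weight at least 2. Lemma 2(a) removes its linear part. The Proposition removes its bilinear part, because $\mathcal T_a\approx d*\mathcal F_a$ is itself weakly exact. Lemma 2(b) removes all higher degrees.

The ideal $\mathfrak I$ starts in weight 2, and the $C^a{}_{bc}$ are independent. So no nonzero $p$-form of weight 0 is weakly closed for $p=1,2,3$.

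Let $\mathcal J$ have weight 1. Then (3.7) holds with $\Lambda^a=\Lambda^a{}_b\vartheta^b$ and a constant matrix $\Lambda$. By (2.2),
$$\delta_\Lambda L=d\mathcal J',\qquad \mathcal J'=\mathcal J+\Lambda^a\wedge*\mathcal F_a .$$
The left side has no linear term. By Lemma 2(a), $\mathcal J'=\tau_{ab}\vartheta^a\wedge\mathcal C^b$ with constant $\tau$. Hence $\delta_\Lambda L=\tau_{ab}\,\mathcal C^a\wedge\mathcal C^b$.

The matrices $\Lambda$ that satisfy a relation of this form constitute an $O(1,3)$-module. The two sides have opposite parity, so Schur's lemma gives $\tau_{(ab)}=0$. Thus $\mathcal J'$ is exact and $\delta_\Lambda L=0$.

This module does not contain the identity matrix, for which $\delta L=2L$. It does not contain the traceless symmetric matrices either. Otherwise $\ell$ would be invariant under $SL(4,\mathbb C)$, whereas the element $i\cdot1$ changes its sign. So $\Lambda_{ab}$ is antisymmetric, and $\mathcal J$ has the stated form.

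If $\omega^{ab}\mathcal S_{ab}$ is weakly exact, it is exact, since its weight is 1. Then (2.4) gives $\omega^{ab}(Dh)_{ab}=0$ identically. Transverse antisymmetric tensors have eigenvalue $2\nu k^2$, and they span all 2-forms as $k$ varies. Hence $\omega=0$.

For 1-forms and 2-forms, Lemma 2 leaves only $\xi_a\mathcal C^a+\xi'^a*\mathcal F_a$. The first term is exact. The second has differential weakly equal to $\xi'^a\mathcal T_a$. For $\xi'\ne0$ this is a nonzero polynomial in $C$, by (3.11) and Lorentz covariance. By Lemma 1 it does not vanish weakly. ∎

**Corollary.** *In a regular model, the conserved currents that contain no derivatives of $C$ form a 16-dimensional space with basis $d\vartheta^{ab}$, $\mathcal S_{ab}$ ($a<b$) and $\mathcal T_a$. The only covector-valued currents among them are the constant multiples of $\mathcal T_a$.*

*Proof.* Weights 0 and 1 were treated above. In weight 2, $\mathcal J\approx d\mathcal Q$ has no linear term, so $\mathcal Q$ defines an element of $H^2(M)$. By Lemma 2(a), $\mathcal J\approx\xi^a\mathcal T_a$. In weight $n\ge3$, $\mathcal J$ is $d_0$-closed in $S^nM$, and hence exact. But $S^nM$ has no elements of weight $n-1$, so $\mathcal J\approx0$. By Lemma 1, weakly equal polynomials in $C$ are equal. ∎

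## 4. Viable models and the teleparallel equivalent of GR

We now drop regularity and keep only $\mu\ne0$. An *energy-momentum current* will mean a conserved current $\mathcal J_a=J_{ab}*\vartheta^b$ in which $J_{ab}$ is quadratic in $C$ and is built with $\eta$ alone. Such a current has the order, dimension and parity of $\mathcal T_a$.

### 4.1. A second current

Let $\rho_1=0$ and $\nu\ne0$, and put $\mathcal A=\vartheta^a\wedge\mathcal C_a$. By (2.1),
$$*\mathcal F_a=*\mathcal F^{\parallel}_a+\nu\,\vartheta_a\wedge*\mathcal A,$$
where $\mathcal F_a^\parallel$ belongs to $\mathrm{GR}_\parallel$ with the same $\mu$. The spin current of $\mathrm{GR}_\parallel$ is identically closed. So (2.4) yields the known antisymmetric field equation [4, 18],
$$d(\vartheta^{ab}\wedge*\mathcal A)\approx0 .$$

These six equations determine $d*\mathcal A$ algebraically. Define a 2-form $\Phi$, quadratic in $C$, by $\vartheta^{ab}\wedge\Phi=-d\vartheta^{ab}\wedge*\mathcal A$. Then $\Phi\approx d*\mathcal A$, and
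$$\mathcal U_a=\mathcal C_a\wedge*\mathcal A-\vartheta_a\wedge\Phi\approx d(\vartheta_a\wedge*\mathcal A)\tag{4.1}$$
is an energy-momentum current. Its trace is
$$\vartheta^a\wedge\mathcal U_a=\mathcal A\wedge*\mathcal A .\tag{4.2}$$
The axial superpotential in (4.1) also occurs in the total momentum computed in [6]. What matters here is that it gives, by itself, a current of first order.

The two currents are independent on actual solutions. Take $\vartheta^0=dt$ and $\vartheta^i=(t^X)^i{}_j\,dx^j$, with a constant matrix $X$. Then $C_{i0j}=X_{ij}/t$ and $F_{i0j}=\Xi_{ij}/t$, where
$$\Xi=\mu X+\rho_2(X-X^T)-\rho_3(\mathrm{tr}X)\,1 .$$
The field equation reduces to
$$\mathrm{tr}(X^T\Xi)=0,\qquad(\mathrm{tr}X-1)\,\Xi=\Xi X^T-X^T\Xi .$$
For $\rho_1=0$ it is solved by
$$X=\begin{pmatrix}\beta&-\omega&0\\ \omega&\beta&0\\0&0&1-2\beta\end{pmatrix},\qquad \mu\beta(2-3\beta)=2\nu\omega^2 .$$
A small $\beta$ with the sign of $\mu\nu$ gives a real $\omega\ne0$. On this solution $\mathcal T_a$ is traceless and has $T_{33}=2\mu\beta(1-2\beta)/t^2\ne0$. By (4.2), $\mathcal U_a$ has trace $-4\omega^2/t^2\neq0$.

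### 4.2. Uniqueness

**Theorem 2.** *Let $\mu\ne0$. If $\rho_1=0$ and $\nu\neq0$, the energy-momentum currents modulo weak equality form a two-dimensional space with basis $\mathcal T_a$, $\mathcal U_a$. In every other model, including $\mathrm{GR}_\parallel$, they are weakly equal to multiples of $\mathcal T_a$. In all cases, a traceless energy-momentum current is weakly equal to a multiple of $\mathcal T_a$.*

*Proof.* Integration by parts gives (3.7) for $\xi^a\mathcal J_a$, after a weakly vanishing change of the current. Finite-dimensional $O(1,3)$-modules are completely reducible, so all choices can be made covariantly. Hence
$$\Lambda_{ab}=\xi^c(\gamma_1C_{acb}+\gamma_2C_{cab}+\gamma_3A_{acb})+\gamma_4\xi_av_b+\gamma_5v_a\xi_b+\gamma_6(\xi\cdot v)\eta_{ab}.$$
Adding $\gamma_1\mathcal T_a$ to the current removes $\gamma_1$. We show that then $\Lambda^a\wedge\mathcal E_a=0$ identically.

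Equations (3.9)–(3.12) do not require regularity. Besides $\chi$ we use the solution
$$\phi=\rho_1\eta-\kappa\,k\otimes n,\qquad k\cdot n=1 .$$
It has $A=0$, $v=-2\mu k$ and $Z_\phi(x)=-2\mu\rho_1[k,x]$.

We have $PG\equiv\gamma_2(\xi\cdot u)V$. In the triple $(G,G,h)$, divide by $s^2$ and keep $k_3$ fixed. The part quadratic in $k_1$ gives $\gamma_2(\xi\cdot u_1)Z_h(k_1)=0$. Outside $\mathrm{GR}_\parallel$, one of $Z_\chi$, $Z_\phi$ is nonzero, so $\gamma_2=0$. In $\mathrm{GR}_\parallel$ the $\gamma_2$ term may be dropped, because it is antisymmetric and $E_{ab}$ is symmetric.

Now $PG=PV=0$, so the triple $(G,V,h)$ gives $Z_{Ph}=0$ for all $h\in\mathcal K$. For $h=\chi$ we have $Z_{P\chi}=2\gamma_3(\xi\cdot k)Z_\chi$, so $\nu\gamma_3=0$. For $h=\phi$ we have
$$P\phi\equiv-2\mu\big(\gamma_5\,k\otimes\xi+\gamma_6(\xi\cdot k)\eta\big).$$
The conditions $P\phi\in\mathcal K$ and $Z_{P\phi}=0$ read
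$$\rho_1\gamma_5+\kappa\gamma_6=0,\qquad\rho_1(\gamma_5+3\gamma_6)=0 .$$
Since $3\rho_1-\kappa=2\mu$, they give $\gamma_6=0$ and $\rho_1\gamma_5=0$.

Next use (3.9) with $k^2\ne0$ and $h_1=k\otimes y$, where $k\cdot y=0$. A transverse, symmetric, traceless $h_2$ gives $\gamma_4+\gamma_5=0$. A transverse antisymmetric $h_2$ then gives $2\nu\gamma_4+\rho_1\gamma_3=0$. Outside $\mathrm{GR}_\parallel$ these relations force $\Lambda=0$. In $\mathrm{GR}_\parallel$ they make $\Lambda_{ab}$ antisymmetric. In both cases the modified current is identically closed.

The statements of Lemmas 1 and 2 about $\mathfrak A$ and $M_0$ do not involve the field equation. They show that an identically closed covariant 3-form of weight 2 is $d\mathcal Q$, with $\mathcal Q$ linear in $C$. By covariance, $\mathcal Q_a$ is the dual of a 2-form of type (2.1). Hence the original current satisfies
$$\mathcal J_a\approx d*\mathcal F'_a ,$$
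where $\mathcal F'_a$ is built with some parameters $\rho'_i$.

Since $\mathcal J_a$ has no linear term, $D'=\Theta D$ for a constant covariant endomorphism $\Theta$ of the two-index tensors. Let $\theta_s$ and $\theta_a$ be its eigenvalues on traceless symmetric and on antisymmetric tensors. The table of section 3.1 gives
$$\mu'=\theta_s\mu,\qquad\nu'=\theta_a\nu,\qquad\rho_1'=\theta_s\rho_1=\theta_a\rho_1 .$$
If $\rho_1\ne0$ or $\nu=0$, then $\mathcal F'_a=\theta_s\mathcal F_a$, and so $\mathcal J_a\approx\theta_s\mathcal T_a$. Otherwise
$$\mathcal J_a\approx\theta_s\mathcal T_a+(\theta_a-\theta_s)\nu\,\mathcal U_a .$$
The solution of section 4.1 proves the independence of the two currents and the statement about the trace. ∎

## 5. Conclusions and discussion

The current of [1] is characterized by the properties required of it. In the regular models, a first-order conserved covector-valued current is necessarily a multiple of $\mathcal T_a$. Higher derivatives add only superpotential terms. In particular, on a closed hypersurface the only charges of covariant polynomial currents are the six spin charges. No charge of Bel–Robinson type exists.

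The viable alternatives to GR behave differently. There every $\mathcal T_a+\lambda\,\mathcal U_a$ has the four properties listed in the introduction. The vanishing of the trace, derived in [1] as a property of the current, becomes the condition that selects it.

All our results concern vacuum fields and covariant polynomial currents. For the irregular models we have classified only the quadratic energy-momentum currents whose conservation follows algebraically from the field equation and its derivatives. We have not obtained the classification at all orders for $\rho_1=0$, $\nu\ne0$. The linear theory then has a gauge symmetry that the full theory lacks [19], so the proof of Lemma 1 does not apply.

## Appendix A. Calculation of the vertex

Let $h_i=x_i\otimes y_i$, $i=1,2$, be waves of type $G$, $V$ or $B$. They are traceless and have $v=A=0$. Hence $F_i=\mu c_i$, where $c_i=x_i\otimes f_i$ and $f_i=k_i\wedge y_i$. Put $f_i(z)=(z\cdot k_i)y_i-(z\cdot y_i)k_i$.

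The symbols $h,k,u,p,q,v,c,A,F$ without a label refer to the third wave. Thus
$$c(x,y,z)=(k\cdot y)h(x,z)-(k\cdot z)h(x,y).$$
By (2.3), $W=W_1+W_2+W_3$, where
$$W_1=F\big(x_2,y_1,f_2(x_1)\big)+\mu\,c\big(x_2,x_1,f_2(y_1)\big),$$
$W_2$ is the same expression with $1\leftrightarrow2$, and
$$W_3=\mu(x_1\cdot x_2)\,h^{ab}\big(f_{1ac}f_{2b}{}^c+f_{2ac}f_{1b}{}^c-\tfrac12\eta_{ab}f_{1cd}f_2^{cd}\big).$$

We use $k\cdot u_1=s$, $k\cdot u_2=-s$ and $u_1+u_2=-u$. For $x,y,z\in N$ we also use
$$[x,y]\,\eta=x\otimes\hat y+\hat y\otimes x-y\otimes\hat x-\hat x\otimes y,\tag{A.1}$$
$$[x,y]z+[y,z]x+[z,x]y=0 .\tag{A.2}$$
By (A.1), the bracket in $W_3$ vanishes when $y_1=u_1$ and $y_2=u_2$. So $W_3=0$ in the first two cases below.

*The case $(G,G,h)$.* Here $f_2(u_1)=-su_2$ and $f_1(u_2)=su_1$. Also $F=\mu c$ on arguments from $N'$. Therefore
$$W=2\mu s\,c(u,u_1,u_2)=-2\mu s^2h(u,u),$$
which is (3.11).

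*The case $(G,V,h)$.* Since $f_1(k_2)=sk_1$,
$$W=s\big[F(u_1,u_2,k_1)+\mu\,c(u_1,k_2,u_1)-(F+\mu c)(k_2,u_1,u_2)\big].$$
Put $\Delta(x)=h(x,u)-h(u,x)$ for $x\in N$. Then $A(x,u_1,u_2)=-s\Delta(x)$, and
$$\begin{aligned}W/s^2&=\mu\big[2h(k_2,u)+h(u_1,k)\big]+\rho_2\Delta(k_2-k_1)-\rho_3\,v\cdot u_2\\&=\mu\big[2h(k_2,u)-h(u_2,k)\big]+2\rho_2\Delta(k_2)-\rho_3\,v\cdot u_2-\big[\mu p+\rho_2(p-q)\big]\cdot u .\end{aligned}$$
The last term vanishes by (3.3). Contracting (A.1) with $h$ gives
$$v\cdot\hat x=h(x,u)+h(u,x)-h(\hat x,k).$$
So the first bracket in the last line equals $v\cdot u_2+\Delta(k_2)$. This proves (3.12).

*The case $(G,B,h)$.* By (A.2), $f_2(u_1)=[k_2,y]k_1$. For $z\in N$ we have
$$c(z,u_1,k_1)=s\,h(z,k_1),\qquad A(z,u_1,k_1)=[z,k_1]\,(q-p)\cdot k_1 .$$
By (3.3), $\rho_2(q-p)\cdot k_1=-\rho_3h(k,k_1)$. It follows that $F(u_1,y,k_1)=0$. Also $c$ vanishes when its last two arguments lie in $N$. Thus $W_2=0$, while
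$$W_1=2[k_2,y]\big\{\mu s\,h(x,k_1)-\rho_3[x,k_1]h(k,k_1)\big\},$$
$$W_3=-2\mu[k_2,y][x,k_1]\,h(k_1,k_1).$$
By (A.2), $sx-[x,k_1]k_1=[x,k_1]k+[x,k_2]k_1$. Adding $W_1$ and $W_3$ gives (3.13).

## Appendix B. Weak equality and actual solutions

Let the model be regular and let $f\in\mathfrak A\setminus\mathfrak I$. We construct an analytic vacuum solution on which $f\ne0$.

By Lemma 1, there are real values of the free generators at which $\mathfrak I$ vanishes and $f$ does not. At a point where $h=0$, each generator equals its linear term plus a polynomial in lower derivatives of $h$. The linear terms are independent. So these values are attained by a formal power series solution.

Choose formal coordinates in which $e_0=\partial_t$ and $\vartheta^a=dx^a$ at the origin. Since $D(dt)$ is invertible modulo gauge, the twelve equations $e_0\lrcorner\,\mathcal E_a=0$ form a second-order Cauchy–Kovalevskaya system for the components $\vartheta^a{}_i$. For the same reason, the twelve spatial components of $*\mathcal F_a$ may replace the velocities as initial data.

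The remaining four equations are the restrictions of $d*\mathcal F_a=\mathcal T_a$ to $t=0$. They form a Cauchy–Kovalevskaya system in $x^1$ for the components $(*\mathcal F_a)_{23}$.

Truncate the free data of the formal solution at a high order, and solve the two systems in turn. By (2.4), the four constraints obey a homogeneous linear ordinary differential equation in $t$, so they remain satisfied. The result is an analytic solution that agrees with the formal one to any prescribed order. For a sufficiently high order, $f\neq0$ at the origin.
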